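\documentclass[11pt, letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\setlist[enumerate]{label=\upshape(\arabic*)}
\usepackage[colorlinks=true, citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{eg}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Pet}{Pet}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\hgt}{ht}
\DeclareMathOperator{\Exp}{Exp}
\DeclareMathOperator{\Td}{Td}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\bc}{\mathbf{c}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bt}{\mathbf{t}}

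\begin{document}

\title[Peterson Schubert calculus in complex cobordism]{Structure constants of Peterson Schubert calculus in equivariant complex cobordism}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that the circle-equivariant complex cobordism ring of a Peterson variety has a canonical Schubert basis, and we compute all of its structure constants by a subtraction-free, type-uniform formula built from the Cartan matrix. The formula determines the structure constants in every complex oriented cohomology theory, and in ordinary equivariant cohomology it reduces to the formula of Gui--Jia--Yu--Zhang--Zhu. It implies that all cotangent Chern numbers of the non-equivariant structure constants are non-negative. An equivariant positivity holds after multiplication by an explicit factor, and we prove that this factor cannot be omitted. We apply the formula to lattice points in weight polytopes.
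\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a complex semisimple group of rank $n$, with Borel subgroup $B$, Weyl group $W$ and set of simple roots $\Delta$. The Peterson variety $\Pet_G$ is an $n$-dimensional, usually singular, subvariety of $G/B$. It first appeared in the description of the quantum cohomology of flag varieties by Peterson and Kostant \cite{Kos96}, and it is a degeneration of the toric variety of the Weyl chambers \cite{AFZ}.

Schubert calculus on $G/B$ can be set up in any complex oriented cohomology theory, and complex cobordism $MU^*$ is the universal case. Two difficulties arise there. First, a singular Schubert variety need not have a fundamental class, so one works with Bott--Samelson classes, which depend on reduced words \cite{BE,HK}. Second, it is not clear what positivity should mean. Goldin--Zhong \cite{GZ} gave formulas for the structure constants in this generality, and Ganter--Ram \cite[Section 6]{GR} suggested, from computations in rank two, that a positivity statement in equivariant cobordism might exist.

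The Peterson variety has a Schubert calculus of its own. It carries an action of a one-dimensional torus $S$ and is paved by affine cells, whose closures $\Pet_K$ are indexed by the subsets $K\subset\Delta$. Goldin--Mihalcea--Singh \cite{GMS} studied the basis $\{p_I\}_{I\subset\Delta}$ of $H_S^*(\Pet_G;\ZZ)$ dual to the classes $[\Pet_K]$, and proved that the constants $c_{I,J}^K\in\ZZ[t]$ in $p_Ip_J=\sum_Kc_{I,J}^Kp_K$ have non-negative coefficients. In the paper that began the subject, Harada--Tymoczko \cite[Section 1]{HT} asked about extensions to generalized cohomology theories. We take up their question in the following form.

\begin{question}\label{ques}
Does Peterson Schubert calculus, together with a positive formula for all structure constants, extend to generalized equivariant cohomology theories?
\end{question}

In cohomology, positive formulas are known. Harada--Tymoczko \cite{HT} proved a Monk rule in type $A$. In that type all structure constants were computed by Goldin--Gorbutt \cite{GG} and, non-equivariantly, by Abe--Horiguchi--Kuwata--Zeng \cite{AHKZ}. Monk and Giambelli formulas in all types are due to Drellich \cite{Dre} and Goldin--Singh \cite{GS}. The result closest to ours is that of Gui--Jia--Yu--Zhang--Zhu \cite[Theorem 1.3]{GJYZZ}. Starting from the presentation in \cite{HHM}, they wrote each $c_{I,J}^K$, in every type, as an explicit multiple of an entry of a product of non-negative matrices made from inverse Cartan matrices.

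We lift their theorem to equivariant complex cobordism. The first difficulty above does not occur, because each $\Pet_K$ is a local complete intersection and so has a fundamental class in cobordism. There is a unique basis $\{P_I\}_{I\subset\Delta}$ of $MU_S^*(\Pet_G)$ dual to these classes (Proposition \ref{prop-basis}). Define $\bc_{I,J}^K\in MU_S^*(pt)$ by
\begin{equation}\label{eq-SC}
P_I\cdot P_J=\sum_{K\subset\Delta}\bc_{I,J}^K\,P_K .
\end{equation}

We record cobordism classes by their Chern numbers. Put
\[
b(u)=1+b_1u+b_2u^2+\cdots=\prod_{j\ge1}(1+\beta_ju),\qquad \phi(u)=\frac{b(u)-1}{u},
\]
so that the independent variables $b_k$ are the elementary symmetric functions of the $\beta_j$. The Chern--Dold character $\ch$ maps cobordism to cohomology with coefficients in $\ZZ[b]=\ZZ[b_1,b_2,\dots]$. It sends the class of a compact complex manifold $M$ to $\int_M\prod_ib(-x_i)$, where the $x_i$ are the Chern roots of $TM$, and it embeds $MU_S^*(pt)$ in $\ZZ[b][[t]]$; see Section \ref{sec-MU}.

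Our formula uses the following notation. Let $(c_{ij})_{i,j\in\Delta}$, with $c_{ij}=\langle\alpha_i,\alpha_j^\vee\rangle$, be the Cartan matrix. For $K\subset\Delta$, let $C_K$ be its principal submatrix on $K$, let $W_K$ be the parabolic subgroup, and let $\Exp(K)$ be the multiset of exponents of $W_K$. We set $[C_K^{-1}]_{i,s}=0$ unless $i,s\in K$. With $\varpi_i=p_{\{i\}}$ and $\varpi_L=\prod_{i\in L}\varpi_i$, put
\[
h_i^K=2\sum_{s\in K}[C_K^{-1}]_{i,s},\qquad
\ell_s=2t+\sum_{j\ne s}|c_{sj}|\varpi_j,\qquad
N_K=\prod_{r\in\Exp(K)}\frac{b((r+1)t)}{b(t)} .
\]

Define matrices $D_i$, $i\in\Delta$, with rows and columns indexed by the subsets of $\Delta$, by requiring that $[D_i]_{J,K}=0$ unless $J\subset K$ and that
\begin{equation}\label{eq-D}
[D_i]_{J,K}=\delta_{J,K}\,h_i^Kt+\sum_{s\in K\setminus J}[C_K^{-1}]_{i,s}\,[\,b(\ell_s)\,]_{J,K\setminus s}.
\end{equation}
Here and below, for a power series $F$ in $t,\varpi_1,\dots,\varpi_n$, we write $[F]_{J,K}$ for the $(J,K)$-entry of the matrix obtained by substituting $D_i$ for $\varpi_i$. The right side of \eqref{eq-D} involves only columns indexed by proper subsets of $K$, so the $D_i$ are well defined. They commute (Lemma \ref{lem-chevalley}), and Proposition \ref{prop-forest} gives their entries without recursion, as sums over plane trees. Finally, put
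\begin{align}
G_I&=\sum_{I\subset M\subset L\subset\Delta}\Bigl[\,\prod_{s\in L\setminus M}\phi(\ell_s)\Bigr]_{I,M}\det(C_L)\,\varpi_L,\label{eq-G}\\
\Theta&=\exp\Bigl(\sum_{k\ge1}\frac{\pi_k}{k}\sum_{i_1,\dots,i_k\in\Delta}|c_{i_1i_2}c_{i_2i_3}\cdots c_{i_ki_1}|\,\varpi_{i_1}\cdots\varpi_{i_k}\Bigr),\label{eq-Theta}
\end{align}
where $\pi_k=\sum_{j}\bigl(\beta_j^2t/(1+\beta_jt)\bigr)^k\in t^k\ZZ[b][[t]]$.

\begin{theorem}[Giambelli formula in cobordism]\label{thm-giambelli}
For every $I\subset\Delta$,
\[
\ch(P_I)=\frac{N_I}{|W_I|}\,\Theta\,G_I .
\]
\end{theorem}

Our main result is the next formula.

\begin{theorem}[Structure constants in equivariant cobordism]\label{thm-main}
In every Lie type and for all $I,J,K\subset\Delta$,
\begin{equation}\label{eq-main}
\ch\bigl(\bc_{I,J}^K\bigr)=\bigl[\Theta\,G_I\bigr]_{J,K}\;\frac{|W_K|\,N_I\,N_J}{|W_I|\,|W_J|\,N_K}.
\end{equation}
\end{theorem}

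Setting every $b_k$ equal to zero gives exactly \cite[Theorem 1.3]{GJYZZ}. Since $\ch$ is injective and $MU$ is universal, \eqref{eq-main} also determines the structure constants in every other complex oriented theory; see Remark \ref{rmk-special}.

No subtraction occurs in \eqref{eq-D}--\eqref{eq-main}, and this leads to positivity. Let $\bn_{I,J}^K\in MU^*(pt)$ be the non-equivariant specialization of $\bc_{I,J}^K$. It is the class of a stably complex manifold of real dimension $2d$, where $d=|K|-|I|-|J|$. For the equivariant statement we use the variables $z_j=\beta_j/(1+\beta_jt)$, in which
\begin{equation}\label{eq-z}
\beta_j=\frac{z_j}{1-z_jt},\qquad
\pi_k=\sum_j\Bigl(\frac{z_j^2t}{1-z_jt}\Bigr)^k,\qquad
N_K=\prod_{r\in\Exp(K)}\prod_j(1+rz_jt).
\end{equation}

\begin{theorem}[Positivity]\label{thm-pos}
Let $I,J,K\subset\Delta$.
\begin{enumerate}
\item The polynomial $\ch(\bn_{I,J}^K)$ in $b_1,b_2,\dots$ has non-negative integer coefficients. In particular, every Chern number of $(-1)^d\,\bn_{I,J}^K$ is non-negative.
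\item The series $N_K\ch(\bc_{I,J}^K)$ has non-negative integer coefficients in the variables $t,z_1,z_2,\dots$.
\item The factor $N_K$ cannot be omitted. In type $E_8$, the series $\ch(\bc_{\emptyset,\emptyset}^\Delta)$ has a negative coefficient, both in the variables $t,z_j$ and in the variables $t,\beta_j$.
\end{enumerate}
\end{theorem}

The analogue of (1) already fails for the Schubert cells of $\PP^2$ (Remark \ref{rmk-P2}), so it is a special feature of Peterson varieties. We also determine exactly which $\bc_{I,J}^K$ and $\bn_{I,J}^K$ are non-zero (Corollary \ref{cor-nonzero}).

The proof starts from Riemann--Roch, which reduces the problem to a characteristic class of the virtual tangent bundle of $\Pet_K$. Using Kostant's principal $\mathfrak{sl}_2$, we factor this class into the scalar $N_K^{-1}$, the class $\Theta^{-1}$, which does not depend on $K$, and one factor for each boundary divisor (Lemma \ref{lem-tangent}). On the divisor indexed by $s$, the corresponding factor becomes $b(\ell_s)$, a series with non-negative coefficients. The Chevalley formula of Goldin--Singh then yields both \eqref{eq-D} and \eqref{eq-G}.

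Cohomological Peterson Schubert calculus computes the volumes of weight polytopes, and thus Postnikov's mixed Eulerian numbers \cite{Pos,Hor,GJYZZ}. The constants $\bn_{I,J}^K$ play a similar role for lattice points. For a dominant weight $\lambda$, let $\mathcal L_K(\lambda)$ be the number of points of $\lambda+\sum_{i\in K}\ZZ\alpha_i$ in the convex hull of $W_K\lambda$. Write $\Td$ for the Todd genus.

\begin{theorem}\label{thm-lattice}
For all dominant weights $\lambda,\lambda'$ and all $K\subset\Delta$,
\[
\mathcal L_K(\lambda+\lambda')=\sum_{I,J\subset K}\Td\bigl(\bn_{I,J}^K\bigr)\,\mathcal L_I(\lambda)\,\mathcal L_J(\lambda').
\]
The integer $\Td(\bn_{I,J}^K)$ is the value of \eqref{eq-main} at $t=0$ and $b(u)=u/(e^u-1)$. If $d\le3$, then $(-1)^d\Td(\bn_{I,J}^K)\ge0$.
\end{theorem}

The Todd genus is not a non-negative combination of Chern numbers in general, and we do not determine the sign of $\Td(\bn_{I,J}^K)$ for $d\ge4$.

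Section \ref{sec-prelim} recalls the results on Peterson varieties and cobordism that we use. Theorems \ref{thm-giambelli}--\ref{thm-pos} are proved in Section \ref{sec-structure}, and Theorem \ref{thm-lattice} in Section \ref{sec-app}.

\section{Preliminaries}\label{sec-prelim}

\subsection{Flag varieties and Peterson varieties}\label{sec-pet}
The flag variety depends only on the root system $\Phi$, so we take $G$ to be adjoint. Fix a maximal torus $T\subset B$ and root vectors $e_i\in\mathfrak g_{\alpha_i}$. We identify $\Delta$ with its index set. Let $S\subset T$ be the image of the cocharacter $\rho^\vee$. Each simple root restricts to the same generator $t$ of the character group of $S$, and an element $\alpha$ of the root lattice restricts to $\hgt(\alpha)t$, where $\hgt(\alpha)=\langle\alpha,\rho^\vee\rangle$.

For $K\subset\Delta$, let $G_K\supset T$ be the Levi subgroup with root system $\Phi_K$, and let $B_K=B\cap G_K$. Let $w_K$ be the longest element of $W_K$. The Schubert variety of $w_K$ is the smooth variety $X_K=G_K/B_K$. Put $e_K=\sum_{i\in K}e_i$ and $H_K=\mathfrak b_K\oplus\bigoplus_{i\in K}\mathfrak g_{-\alpha_i}$, and define
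\[
\Pet_K=\{gB_K\in X_K\mid \operatorname{Ad}(g^{-1})e_K\in H_K\},\qquad \Pet_G=\Pet_\Delta .
\]
Then $\Pet_K=\Pet_G\cap X_K$. This variety is irreducible of dimension $|K|$, and the $\Pet_K$ are the cell closures of an $S$-stable affine paving of $\Pet_G$. The $S$-fixed points of $\Pet_K$ are the $w_J$ with $J\subset K$. See \cite[Theorem 1.4 and Section 3.2]{GMS}.

The element $e_K$ defines an $S$-invariant section $\sigma_K$ of the vector bundle
\[
\mathcal V_K=\bigl(G_K\times^{B_K}(\mathfrak g_K/H_K)\bigr)\otimes\CC_{-t}
\]
on $X_K$. Its zero scheme is the reduced variety $\Pet_K$, whose codimension equals the rank of $\mathcal V_K$; see \cite{AFZ} and \cite[Section 4.1]{GS}. The virtual tangent bundle of $\Pet_K$ is
\[
\mathcal T_K=(TX_K-\mathcal V_K)|_{\Pet_K}.
\]

\subsection{Cohomology of Peterson varieties}
Let $R=\QQ[b][[t]]$ and $\mathcal H=H_S^*(\Pet_G;\QQ)\otimes_{\QQ[t]}R$. This is a free $R$-module of rank $2^n$. Every power series in $t,\varpi_1,\dots,\varpi_n$ over $\QQ[b]$ converges $t$-adically in $\mathcal H$. We write $f|_J\in R$ for the restriction of $f\in\mathcal H$ to $w_J$. By the localization theorem, a class on $\Pet_K$ is determined by its restrictions to the fixed points.

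The class $\varpi_i$ is the restriction of the Schubert divisor class whose value at $w\in W$ is $\hgt(\omega_i-w\omega_i)t$, where $\omega_i$ is the fundamental weight. The sum of the positive coroots of $\Phi_J$ is $2\rho_J^\vee=\sum_ih_i^J\alpha_i^\vee$, and $\rho^\vee-w_J\rho^\vee=2\rho_J^\vee$. Hence $\varpi_i|_J=h_i^Jt$. Put
\[
\zeta_s=\sum_jc_{sj}\varpi_j-2t=2\varpi_s-\ell_s .
\]
Since $\alpha_s=\sum_jc_{sj}\omega_j$, we have
\begin{equation}\label{eq-zeta}
\zeta_s|_J=-\bigl(\hgt(w_J\alpha_s)+1\bigr)t,
\end{equation}
which vanishes for $s\in J$. Moreover,
\begin{equation}\label{eq-restrict}
\varpi_s=0\quad\text{and}\quad-\zeta_s=\ell_s\qquad\text{on $\Pet_K$, if $s\notin K$.}
\end{equation}
Define $R$-linear forms $v_K$ on $\mathcal H$ by $v_K(f)=|W_K|^{-1}\int_{\Pet_K}f$.

\begin{theorem}[{\cite[Theorem 4.3]{GMS}, \cite[Theorems 1.2--1.4]{GS}, \cite[Theorem 1.2]{GJYZZ}}]
We have $p_L=\det(C_L)\varpi_L/|W_L|$, that is,
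\begin{equation}\label{eq-dual}
v_K\bigl(\det(C_L)\,\varpi_L\bigr)=\delta_{K,L}.
\end{equation}
For $i\in\Delta$ and $f\in\mathcal H$, we have the Chevalley formula
\begin{equation}\label{eq-chev}
v_K(\varpi_if)=h_i^Kt\,v_K(f)+\sum_{s\in K}[C_K^{-1}]_{i,s}\,v_{K\setminus s}(f).
\end{equation}
\end{theorem}

Multiplying \eqref{eq-chev} by $C_K$ gives
\begin{equation}\label{eq-boundary}
v_K(\zeta_sf)=v_{K\setminus s}(f)\qquad(s\in K).
\end{equation}
We will also use that $[C_K^{-1}]_{i,s}\ge0$, with strict inequality exactly when $i$ and $s$ lie in the same connected component of $K$ \cite{LT}.

\subsection{Complex cobordism and Chern numbers}\label{sec-MU}
For the facts in this subsection, see \cite[Part II]{Ada} and \cite{Buc,Dye}. For a projective $S$-variety $Y$ with an $S$-stable affine paving, let $Y_{(m)}=Y\times^S(\CC^{m+1}\setminus0)$, a bundle over $\PP^m$ with fibre $Y$. We use Borel equivariant cobordism, $MU_S^k(Y)=\varprojlim_mMU^k(Y_{(m)})$. Thus $MU_S^*(pt)$ is the graded power series ring over $MU^*(pt)$ in the Euler class $\bt$ of $\CC_t$.

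For a complex vector bundle $V$ with Chern roots $x_i$, put $b(V^*)=\prod_ib(-x_i)$, and extend this multiplicatively to virtual bundles. The character
\[
\ch\colon MU^*(-)\longrightarrow H^*(-;\ZZ[b])
\]
is the multiplicative natural transformation that sends the Thom class of $V$ to $b(V^*)^{-1}$ times the cohomological Thom class. For a proper holomorphic submersion $\pi$ with relative tangent bundle $T_\pi$, the Riemann--Roch formula reads
\begin{equation}\label{eq-RR0}
\ch(\pi_*a)=\pi_*\bigl(\ch(a)\,b(T_\pi^*)\bigr).
\end{equation}

For a stably complex manifold $M$ and a partition $\mu$, the coefficient of $b_{\mu_1}b_{\mu_2}\cdots$ in $\ch[M]$ is the integral of the monomial symmetric function $m_\mu$ of the Chern roots of $T^*M$. The coefficient of $\beta_1^{\mu_1}\beta_2^{\mu_2}\cdots$ is the Chern number $\int_Mc_{\mu_1}(T^*M)c_{\mu_2}(T^*M)\cdots$. By the theorem of Milnor and Novikov, $\ch$ is injective on $MU^*(pt)$. Since $\ch(\bt)=t/b(-t)$, it also embeds $MU_S^*(pt)$ in $\ZZ[b][[t]]$. Setting all $b_k=0$ in $\ch$ gives the usual map from cobordism to integral cohomology.

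\section{Structure constants in equivariant cobordism}\label{sec-structure}

We begin by defining integration over $\Pet_K$ in cobordism. The compact algebraic set $Z=(\Pet_K)_{(m)}$ lies in the manifold $X=(X_K)_{(m)}$, and it is a deformation retract of arbitrarily small open neighbourhoods $U$. The section $\sigma_K$ pulls the Thom class of $\mathcal V_K$ back to a class in $MU^*(U,U\setminus Z)=MU^*(X,X\setminus Z)$. Given $a\in MU_S^*(\Pet_G)$, extend $a|_Z$ to $U$, multiply by this class, and push the result forward along $X\to\PP^m$. Two extensions agree on a smaller neighbourhood, so the outcome does not depend on the choices. It is compatible with restriction in $m$. We obtain an $MU_S^*(pt)$-linear form
\[
a\longmapsto\langle a,[\Pet_K]\rangle\in MU_S^*(pt)
\]
of degree $-2|K|$. This is the usual Gysin map of a local complete intersection.

\begin{proposition}\label{prop-basis}
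For $a\in MU_S^*(\Pet_G)$, we have
\begin{equation}\label{eq-RR}
\ch\langle a,[\Pet_K]\rangle=\int_{\Pet_K}\ch(a)\,b(\mathcal T_K^*).
\end{equation}
There are unique classes $P_I\in MU_S^{2|I|}(\Pet_G)$ with $\langle P_I,[\Pet_K]\rangle=\delta_{I,K}$. They form a basis over $MU_S^*(pt)$, and $P_I$ maps to $p_I$ in cohomology.
\end{proposition}

\begin{proof}
The zero scheme $Z$ is reduced, irreducible and of the expected codimension. Hence the pullback of the cohomological Thom class is Poincar\'e dual to $[Z]$. Applying $\ch$ to the construction above produces the factor $b(\mathcal V_K^*)^{-1}$ from the Thom class and the factor $b(T^*X_K)$ from \eqref{eq-RR0}. This proves \eqref{eq-RR}.

The integral cohomology of $\Pet_G$ and of its Borel construction is free and concentrated in even degrees, so the Atiyah--Hirzebruch spectral sequences degenerate. Thus $p_I$ has a lift $\tilde p_I\in MU_S^{2|I|}(\Pet_G)$, and these lifts restrict to a basis of $MU^*(\Pet_G)$. By the Leray--Hirsch theorem they form a basis over $MU_S^*(pt)$. The determinant of the matrix $(\langle\tilde p_I,[\Pet_K]\rangle)_{I,K}$ has degree zero, so it equals $\sum_{k\ge0}a_k\bt^k$ with $a_k\in MU^{-2k}(pt)$. Setting all $b_k=0$ in \eqref{eq-RR} shows that this matrix maps to the identity in cohomology. Hence $a_0=1$ and the matrix is invertible. Its inverse transforms the $\tilde p_I$ into the required classes.
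\end{proof}

To compute $b(\mathcal T_K^*)$, we need two classical consequences of Kostant's work \cite{Kos59}.

\begin{lemma}\label{lem-kostant}
Let $J\subset\Delta$. The multiset of heights of $\Phi_J^+$ is the union of the sets $\{1,\dots,r\}$ for $r\in\Exp(J)$. The eigenvalues of the matrix $(h_i^Jc_{ij})_{i,j\in J}$ are the numbers $r(r+1)$ for $r\in\Exp(J)$.
\end{lemma}

\begin{proof}
Choose $f_i\in\mathfrak g_{-\alpha_i}$ with $[e_i,f_i]=\alpha_i^\vee$, and put $f_J=\sum_{i\in J}h_i^Jf_i$. Then $(e_J,2\rho_J^\vee,f_J)$ is a principal $\mathfrak{sl}_2$-triple of $[\mathfrak g_J,\mathfrak g_J]$. By \cite{Kos59}, this Lie algebra is a sum of irreducible $\mathfrak{sl}_2$-modules of dimensions $2r+1$, $r\in\Exp(J)$. Comparing the eigenvalues of $\rho_J^\vee$ gives the first statement. The zero weight space has basis $\{\alpha_j^\vee\}_{j\in J}$, and
\[
[e_J,[f_J,\alpha_j^\vee]]=\sum_{i\in J}h_i^Jc_{ij}\,\alpha_i^\vee .
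\]
On the zero weight line of the module of dimension $2r+1$, the operator $\operatorname{ad}(e_J)\operatorname{ad}(f_J)$ is multiplication by $r(r+1)$. This gives the second statement.
\end{proof}

\begin{lemma}\label{lem-tangent}
On $\Pet_K$ we have
\[
b(\mathcal T_K^*)=N_K^{-1}\,\Theta^{-1}\prod_{s\in K}b(-\zeta_s).
\]
\end{lemma}

\begin{proof}
We compare the two sides at a fixed point $w=w_J$, $J\subset K$. The weights of $T_wX_K$ are $-\hgt(w\alpha)t$ for $\alpha\in\Phi_K^+$. The weights of the fibre of $\mathcal V_K$ are $-(\hgt(w\alpha)+1)t$ for the non-simple $\alpha\in\Phi_K^+$. By \eqref{eq-zeta}, the corresponding expressions for the simple roots are the $\zeta_s|_J$. Therefore
\begin{equation}\label{eq-fixed}
b(\mathcal T_K^*)|_J=\prod_{s\in K}b(-\zeta_s|_J)\prod_{\alpha\in w\Phi_K^+}\frac{b(\hgt(\alpha)t)}{b((\hgt(\alpha)+1)t)} .
\end{equation}
Now $w\Phi_K^+=(\Phi_K^+\setminus\Phi_J^+)\sqcup(-\Phi_J^+)$. By Lemma \ref{lem-kostant}, the products of the above quotients telescope, as in Macdonald's formula for the Poincar\'e polynomial \cite{Mac}. The product over $\Phi_K^+$ is $N_K^{-1}$, the product over $\Phi_J^+$ is $N_J^{-1}$, and the product over $-\Phi_J^+$ is $\prod_{r\in\Exp(J)}b(-rt)$. It remains to prove that
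\begin{equation}\label{eq-ThetaJ}
\Theta^{-1}|_J=\prod_{r\in\Exp(J)}\frac{b(-rt)\,b((r+1)t)}{b(t)} .
\end{equation}

The Dynkin diagram is bipartite, so a non-zero product $c_{i_1i_2}\cdots c_{i_ki_1}$ has an even number of off-diagonal factors and is positive. The inner sum in \eqref{eq-Theta} is therefore the trace of the $k$-th power of the matrix $(\varpi_ic_{ij})_{i,j\in\Delta}$. At $w_J$ the rows outside $J$ vanish, and by Lemma \ref{lem-kostant} this trace equals $\sum_{r\in\Exp(J)}(r(r+1)t)^k$. Hence
\[
\Theta^{-1}|_J=\prod_{r\in\Exp(J)}\prod_j\Bigl(1-\frac{r(r+1)\beta_j^2t^2}{1+\beta_jt}\Bigr).
\]
Since $1+x-r(r+1)x^2=(1-rx)(1+(r+1)x)$, this is \eqref{eq-ThetaJ}.
\end{proof}

At $t=0$ we have $N_K=\Theta=1$, and Lemma \ref{lem-tangent} becomes the product over the simple roots that is familiar from the permutohedral variety; compare \cite{Kuw}. Define $R$-linear forms on $\mathcal H$ by
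\[
E_K(f)=v_K\Bigl(f\prod_{s\in K}b(-\zeta_s)\Bigr).
\]
By \eqref{eq-RR} and Lemma \ref{lem-tangent},
\begin{equation}\label{eq-pairing}
\ch\langle a,[\Pet_K]\rangle=\frac{|W_K|}{N_K}\,E_K\bigl(\Theta^{-1}\ch(a)\bigr).
\end{equation}
So the classes
\[
g_I=\frac{|W_I|}{N_I}\,\Theta^{-1}\ch(P_I)
\]
satisfy $E_K(g_I)=\delta_{I,K}$. As $\mathcal H$ is free of rank $2^n$, they form an $R$-basis of $\mathcal H$, with dual basis $\{E_K\}$.

\begin{lemma}\label{lem-chevalley}
For $i\in\Delta$ and $f\in\mathcal H$,
\begin{equation}\label{eq-Echev}
E_K(\varpi_if)=h_i^Kt\,E_K(f)+\sum_{s\in K}[C_K^{-1}]_{i,s}\,E_{K\setminus s}\bigl(b(\ell_s)f\bigr).
\end{equation}
The matrices $D_i$ commute, and $[F]_{J,K}=E_K(Fg_J)$ for every power series $F$ in $t,\varpi_1,\dots,\varpi_n$ over $\QQ[b]$.
\end{lemma}

\begin{proof}
Apply \eqref{eq-chev} to $f\prod_{k\in K}b(-\zeta_k)$. In the term indexed by $s$ we integrate over $\Pet_{K\setminus s}$, where $b(-\zeta_s)=b(\ell_s)$ by \eqref{eq-restrict}. This proves \eqref{eq-Echev}.

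By \eqref{eq-Echev} and induction on $|K|$, the span of $\{E_J\}_{J\subset K}$ is stable under precomposition with multiplication by each $\varpi_i$, and hence by each $F$. Thus $E_K(Fg_J)=0$ unless $J\subset K$. The matrix $(E_K(Fg_J))_{J,K}$ represents multiplication by $F$ in the basis $\{g_J\}$, so sending $F$ to this matrix is a continuous homomorphism of $R$-algebras. Taking $f=g_J$ in \eqref{eq-Echev} shows that the images of the $\varpi_i$ satisfy \eqref{eq-D}. They are therefore the $D_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-giambelli}]
We must show that $g_I=G_I$. For $L\subset\Delta$, expand the identity
\[
1=\prod_{s\in L}\bigl(b(-\zeta_s)+\zeta_s\phi(-\zeta_s)\bigr).
\]
Using \eqref{eq-boundary} and then \eqref{eq-restrict}, we find for every $f\in\mathcal H$ that
\begin{align*}
v_L(f)&=\sum_{M\subset L}v_M\Bigl(f\prod_{s\in M}b(-\zeta_s)\prod_{s\in L\setminus M}\phi(-\zeta_s)\Bigr)\\
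&=\sum_{M\subset L}E_M\Bigl(f\prod_{s\in L\setminus M}\phi(\ell_s)\Bigr).
\end{align*}
For $f=g_I$, Lemma \ref{lem-chevalley} turns this into
\[
v_L(g_I)=\sum_{I\subset M\subset L}\Bigl[\,\prod_{s\in L\setminus M}\phi(\ell_s)\Bigr]_{I,M}.
\]
By \eqref{eq-dual} we have $g_I=\sum_Lv_L(g_I)\det(C_L)\varpi_L$, which is \eqref{eq-G}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-main}]
By duality, $\bc_{I,J}^K=\langle P_IP_J,[\Pet_K]\rangle$. From \eqref{eq-pairing} and Theorem \ref{thm-giambelli},
\[
\ch\bigl(\bc_{I,J}^K\bigr)=\frac{|W_K|}{N_K}\cdot\frac{N_IN_J}{|W_I||W_J|}\,E_K(\Theta\,G_I\,g_J).
\]
The last factor is $[\Theta G_I]_{J,K}$ by Lemma \ref{lem-chevalley}.
\end{proof}

\begin{remark}\label{rmk-special}
Let $D_i^0$ be the matrix obtained from $D_i$ by setting all $b_k=0$. Its only possibly non-zero entries are $[D_i^0]_{K,K}=h_i^Kt$ and $[D_i^0]_{K\setminus s,K}=[C_K^{-1}]_{i,s}$. Under this specialization $\Theta=N_K=1$ and $G_I=\det(C_I)\varpi_I$, so \eqref{eq-main} becomes
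\[
c_{I,J}^K=\Bigl[\,\prod_{i\in I}D_i^0\Bigr]_{J,K}\frac{\det(C_I)\,|W_K|}{|W_I|\,|W_J|}.
\]
Since $[C_K^{-1}]_{s,s}=\det(C_{K\setminus s})/\det(C_K)$, the matrices used in \cite{GJYZZ} have entries $[D_i^0]_{J,K}\det(C_K)/\det(C_J)$. So this is \cite[Theorem 1.3]{GJYZZ}.

More generally, let $A^*$ be a complex oriented multiplicative cohomology theory. The orientation $MU^*\to A^*$ preserves Thom classes and Gysin maps, and $A^*(\Pet_G)=MU^*(\Pet_G)\otimes_{MU^*(pt)}A^*(pt)$. Hence the images of the $P_I$ form the basis of $A_S^*(\Pet_G)$ dual to the $[\Pet_K]$, and its structure constants are the images of the $\bc_{I,J}^K$.
\end{remark}

We next solve the recursion \eqref{eq-D}. The answer is in the spirit of Postnikov's expansion of mixed Eulerian numbers over weighted trees \cite{Pos}. For a linear form $y=at+\sum_ia_i\varpi_i$, put
\[
y(K)=\Bigl(a+\sum_ia_ih_i^K\Bigr)t,\qquad y(K,s)=\sum_ia_i[C_K^{-1}]_{i,s}.
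\]
Let $J\subset K$. A \emph{$(J,K)$-forest} is a finite sequence of finite plane rooted trees in which some vertices are marked, bijectively, by the elements of $K\setminus J$, and every unmarked vertex has no children. Order the vertices tree by tree in depth-first order, with parents before children. For a vertex $x$, let $K_x$ be obtained from $K$ by deleting the marks of all vertices strictly before $x$.

Suppose that the forest has $m$ trees, and let $y_1,\dots,y_m$ be linear forms. Put $y_x=y_k$ if $x$ is the root of the $k$-th tree, and $y_x=\ell_s$ if the parent of $x$ has mark $s$. With $b_0=1$, define
\[
\operatorname{wt}(x)=\begin{cases}
b_k\,y_x(K_x,s),&\text{if $x$ has mark $s$ and $k$ children},\\
y_x(K_x),&\text{if $x$ is unmarked}.
\end{cases}
\]

\begin{proposition}\label{prop-forest}
The entry $[y_1\cdots y_m]_{J,K}$ is the sum of $\prod_x\operatorname{wt}(x)$ over all $(J,K)$-forests with $m$ trees. In particular, the case $m=1$, $y_1=\varpi_i$ gives $[D_i]_{J,K}$.
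\end{proposition}

\begin{proof}
The power of $t$ in a term is the number of unmarked vertices, so only finitely many forests contribute to each power. We use induction on $|K|$, and for fixed $K$ on $m$. For $m=0$ both sides equal $\delta_{J,K}$. For $m\ge1$, Lemma \ref{lem-chevalley} gives
\begin{align*}
[y_1\cdots y_m]_{J,K}={}&y_1(K)\,[y_2\cdots y_m]_{J,K}\\
&+\sum_{s\in K\setminus J}\sum_{k\ge0}b_k\,y_1(K,s)\,[\ell_s^k\,y_2\cdots y_m]_{J,K\setminus s}.
\end{align*}
The sum over forests satisfies the same relation, as one sees by deleting the first vertex. If that vertex is unmarked, a $(J,K)$-forest with $m-1$ trees remains. If it has mark $s$ and $k$ children, a $(J,K\setminus s)$-forest remains, whose first $k$ roots carry the form $\ell_s$.
\end{proof}

\begin{eg}
In type $A_1$, with rows and columns in the order $\emptyset,\Delta$,
\[
D_1=\begin{pmatrix}0&b(2t)/2\\0&t\end{pmatrix},\qquad G_\emptyset=1+2\phi(2t)\varpi_1,\qquad G_\Delta=2\varpi_1 .
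\]
Theorem \ref{thm-main} and \eqref{eq-ThetaJ} give $\ch(\bc_{\Delta,\Delta}^\Delta)=t/b(-t)$, that is, $\bc_{\Delta,\Delta}^\Delta=\bt$. They also give
\[
\ch\bigl(\bc_{\emptyset,\Delta}^\Delta\bigr)=\frac{b(t)}{b(-t)},\qquad
\ch\bigl(\bc_{\emptyset,\emptyset}^\Delta\bigr)=\frac{b(t)}{b(-t)}\cdot\frac{b(t)-b(-t)}{t}.
\]
At $t=0$ the last series is $2b_1$, so $\bn_{\emptyset,\emptyset}^\Delta=-[\PP^1]$. In particular $P_\emptyset\neq1$.
\end{eg}

\begin{eg}\label{eg-rank2}
Let $\Delta=\{1,2\}$ with $c_{12}=-p$ and $c_{21}=-q$, and put $f=4-pq$. At $t=0$, in the order $\emptyset,\{1\},\{2\},\Delta$,
\[
D_1=\begin{pmatrix}0&\frac12&0&\frac{p(2+q)}{2f}b_1\\0&0&0&p/f\\0&0&0&2/f\\0&0&0&0\end{pmatrix},\qquad
D_2=\begin{pmatrix}0&0&\frac12&\frac{q(2+p)}{2f}b_1\\0&0&0&2/f\\0&0&0&q/f\\0&0&0&0\end{pmatrix},
\]
and $G_\emptyset=1+2b_1(\varpi_1+\varpi_2)+f\bigl(b_1^2+\frac{p+q}{2}b_2\bigr)\varpi_1\varpi_2$. Hence $\ch(\bn_{\emptyset,\emptyset}^\Delta)$ equals
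\[
18b_1^2+6b_2,\qquad 48b_1^2+12b_2,\qquad 180b_1^2+24b_2
\]
in types $A_2$, $B_2$ and $G_2$ respectively. The corresponding Chern numbers $(c_1^2,c_2)$ are $(42,18)$, $(108,48)$ and $(384,180)$.
\end{eg}

We turn to positivity.

\begin{proof}[Proof of Theorem \ref{thm-pos} (1) and (2)]
The entries of every $C_K^{-1}$ and the coefficients of every $\ell_s$ are non-negative. By Proposition \ref{prop-forest}, the entries of the $D_i$ are series in $t$ and the $b_k$ with non-negative coefficients. By \eqref{eq-G} and \eqref{eq-Theta}, the entry $[\Theta G_I]_{J,K}$ is then a series in $t$, the $b_k$ and the $\pi_k$ with non-negative coefficients.

At $t=0$ we have $\pi_k=0$ and $N_I=N_J=N_K=1$, so $\ch(\bn_{I,J}^K)$ has non-negative coefficients in the $b_k$. It therefore has non-negative coefficients in the $\beta_j$. These are the cotangent Chern numbers of $\bn_{I,J}^K$, which are $(-1)^d$ times its Chern numbers.

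By \eqref{eq-z}, each of $b_k$, $\pi_k$, $N_I$ and $N_J$ has non-negative coefficients in $t$ and the $z_j$. By \eqref{eq-main}, so does $N_K\ch(\bc_{I,J}^K)$. All the coefficients in (1) and (2) are integers, because $\ch$ takes values in $\ZZ[b][[t]]$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-pos} (3)]
The specialization $b(u)=e^u$ sends a homogeneous symmetric function of degree $k$ to $1/k!$ times its coefficient of $\beta_1\cdots\beta_k$. The substitution $\beta_j=z_j/(1-z_jt)$ does not change the coefficients of monomials that are square-free in these variables. So it suffices to show that the image $c(t)\in\QQ[[t]]$ of $\ch(\bc_{\emptyset,\emptyset}^\Delta)$ under this specialization has a negative coefficient.

By localization and homogeneity, there are rational numbers $\epsilon_{J,K}$ with
\[
v_K(f)=t^{-|K|}\sum_{J\subset K}\epsilon_{J,K}\,f|_J .
\]
Among the fixed points of $\Pet_K$, the class $\varpi_K$ is non-zero only at $w_K$, and the class $\prod_{s\in K}\zeta_s$ is non-zero only at $w_\emptyset$. Thus $\epsilon_{K,K}\ne0$ by \eqref{eq-dual}, and $\epsilon_{\emptyset,K}\ne0$ by \eqref{eq-boundary}. For $b(u)=e^u$, formula \eqref{eq-fixed} reads
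\[
b(\mathcal T_K^*)|_J=e^{(\nu_{J,K}-|\Phi_K^+|)t},\qquad \nu_{J,K}=\sum_{s\in K\setminus J}\bigl(\hgt(w_J\alpha_s)+1\bigr).
\]
Let $\xi_J$ be the specialization of $\ch(P_\emptyset)|_J$. By \eqref{eq-RR}, we have $\xi_\emptyset=1$ and
\begin{equation}\label{eq-xi}
\sum_{J\subset K}\epsilon_{J,K}\,\xi_J\,e^{\nu_{J,K}t}=0\qquad(K\neq\emptyset).
\end{equation}

Let $\eta_k$ be the largest Coxeter number of a connected subdiagram of $E_8$ with at most $k$ nodes. Then
\[
(\eta_1,\dots,\eta_8)=(2,3,4,6,8,12,18,30),\qquad \eta_1+\dots+\eta_8=83 .
\]
For $s\notin J$, the root $w_J\alpha_s$ lies in $\Phi_{J\cup s}^+$, so $2\le\hgt(w_J\alpha_s)+1\le\eta_{|J|+1}$. Hence
\[
2|K\setminus J|\le\nu_{J,K}\le\eta_{|J|+1}+\dots+\eta_{|K|}.
\]
By \eqref{eq-xi} and induction, $\xi_K$ is a rational linear combination of the $e^{kt}$ with $k$ an integer and $2|K|\le k\le\eta_1+\dots+\eta_{|K|}$.

Since $E_8$ has $120$ positive roots, \eqref{eq-RR} gives
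\[
t^8c(t)=|W|\sum_{J\subset\Delta}\epsilon_{J,\Delta}\,\xi_J^2\,e^{(\nu_{J,\Delta}-120)t}.
\]
The term indexed by $J$ is a combination of the $e^{kt}$ with
\[
2|J|-104\le k\le2\cdot83-120=46 .
\]
The term $J=\emptyset$ is a non-zero multiple of $e^{-104t}$, and every other exponential has $|k|<104$. So the Taylor coefficients of $c(t)$ eventually alternate in sign.
\end{proof}

\begin{remark}\label{rmk-P2}
Let $x\in MU^2(\PP^2)$ be the class of a line. The basis dual to $[\PP^0],[\PP^1],[\PP^2]$ is $\theta,\ x\theta,\ x^2\theta$, where
\[
\theta=1-[\PP^1]x+\bigl([\PP^1]^2-[\PP^2]\bigr)x^2 .
\]
The coefficient of $x^2\theta$ in $\theta^2$ is $[\PP^1]^2-[\PP^2]$, which has $c_1^2=-1$ and $c_2=1$. So Theorem \ref{thm-pos} (1) does not follow merely from the existence of a paving with smooth cell closures and positive cohomological structure constants.
\end{remark}

The next corollary is the counterpart in cobordism of the non-vanishing criteria of \cite{GG} and \cite[Section 3]{GJYZZ}.

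\begin{corollary}\label{cor-nonzero}
\begin{enumerate}
\item We have $\bc_{I,J}^K\ne0$ if and only if $I\cup J\subset K$.
\item We have $\bn_{I,J}^K\ne0$ if and only if $I\cup J\subset K$ and every connected component $K'$ of $K$ satisfies $|K'|\ge|K'\cap I|+|K'\cap J|$.
\end{enumerate}
\end{corollary}

\begin{proof}
The entry in \eqref{eq-main} vanishes unless $J\subset K$, and $\bc_{I,J}^K$ is symmetric in $I$ and $J$. So we may assume that $I\cup J\subset K$. By the proof of Theorem \ref{thm-pos}, there is no cancellation in $[\Theta G_I]_{J,K}$. For $I\subset L\subset K$, the summand $M=I$ of \eqref{eq-G} contributes the term
\begin{equation}\label{eq-term}
b_1^{|L\setminus I|}\det(C_L)\Bigl[\,\prod_{i\in L}D_i^0\Bigr]_{J,K}.
\end{equation}
For $L=K$, the matrix entry here is $v_K(\varpi_K\det(C_J)\varpi_J)$. This is a positive multiple of $\varpi_J|_K\neq0$, which proves (1).

Now set $t=0$, and suppose that $\bn_{I,J}^K\ne0$. Then $[\varpi_L]_{J,K}\ne0$ for some $L\supset I$. In a forest of non-zero weight every vertex is marked, and the root carrying $\varpi_i$ has its mark in the component of $K$ that contains $i$. Hence $|K'\cap I|\le|K'\cap L|\le|K'\setminus J|$ for each component $K'$.

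Conversely, assume the inequalities in (2). Choose $L=\{i_1,\dots,i_m\}$ with $I\subset L\subset K$ and $|K'\cap L|=|K'\setminus J|$ for each $K'$. Put $J_0=J$. Given $J_{k-1}$, let $K'$ be the component of $K$ that contains $i_k$. The set $K'\setminus J_{k-1}$ is non-empty by the choice of $L$. Let $s_k$ be an element of it nearest to $i_k$, and put $J_k=J_{k-1}\cup s_k$. Then $i_k$ and $s_k$ lie in the same component of $J_k$, so $[D_{i_k}^0]_{J_{k-1},J_k}>0$. As $J_m=K$, the term \eqref{eq-term} is non-zero at $t=0$.
\end{proof}

\section{Applications to lattice points in weight polytopes}\label{sec-app}

In this section we set $t=0$ and $b(u)=u/(e^u-1)$. Then $b(V^*)$ is the Todd class $\operatorname{td}(V)$, and $\ch$ specializes on $MU^*(pt)$ to the Todd genus. Let $\overline P_I\in H^*(\Pet_G;\QQ)$ be the specialization of $\ch(P_I)$. For a dominant weight $\lambda=\sum_i\lambda_i\omega_i$, let $\mathcal O(\lambda)$ be the line bundle on $G/B$ with Chern character $f_\lambda=\exp(\sum_i\lambda_i\varpi_i)$.

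If $e_K$ is replaced by a regular semisimple element of $\mathfrak g_K$ in Section \ref{sec-pet}, the resulting section of $\mathcal V_K$ is transverse to the zero section. Its zero locus $Y_K$ is the smooth projective toric variety whose fan consists of the Weyl chambers of $\Phi_K$ and whose character lattice is the root lattice \cite{DPS}. The restriction of $\mathcal O(\lambda)$ to $Y_K$ is globally generated, and its polytope is, up to translation and sign, the convex hull of $W_K\lambda$. By \cite[Section 3.5]{Ful},
\begin{equation}\label{eq-toric}
\chi\bigl(Y_K,\mathcal O(\lambda)\bigr)=\mathcal L_K(\lambda).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm-lattice}]
Both $\Pet_K$ and $Y_K$ are Poincar\'e dual in $X_K$ to the Euler class of $\mathcal V_K$. By \eqref{eq-toric} and the Hirzebruch--Riemann--Roch theorem,
\[
\int_{\Pet_K}f_\lambda\operatorname{td}(\mathcal T_K)=\int_{Y_K}f_\lambda\operatorname{td}(TX_K-\mathcal V_K)=\mathcal L_K(\lambda).
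\]
By \eqref{eq-RR}, the $\overline P_I$ form the basis dual to the forms $f\mapsto\int_{\Pet_K}f\operatorname{td}(\mathcal T_K)$. Hence
\[
f_\lambda=\sum_{I\subset\Delta}\mathcal L_I(\lambda)\,\overline P_I\qquad\text{in }H^*(\Pet_G;\QQ).
\]
By \eqref{eq-SC} we have $\overline P_I\overline P_J=\sum_K\Td(\bn_{I,J}^K)\overline P_K$. Comparing the coefficients of $\overline P_K$ in $f_{\lambda+\lambda'}=f_\lambda f_{\lambda'}$ gives the addition formula, and Theorem \ref{thm-main} evaluates its coefficients.

The polynomial $\ch(\bn_{I,J}^K)$ is homogeneous of degree $d$ when $b_k$ is given degree $k$. So $(-1)^d\Td(\bn_{I,J}^K)$ is its value at the coefficients of
\[
\frac{u}{1-e^{-u}}=1+\frac u2+\frac{u^2}{12}-\frac{u^4}{720}+\cdots .
\]
For $d\le3$ only the non-negative values $\frac12,\frac1{12},0$ occur, and the last assertion follows from Theorem \ref{thm-pos} (1).
\end{proof}

\begin{eg}
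In type $A_2$, Example \ref{eg-rank2} gives $\Td(\bn_{\emptyset,\emptyset}^\Delta)=\frac{18}{4}+\frac{6}{12}=5$. Put $a_i=\mathcal L_{\{i\}}(\lambda)=\lambda_i+1$ and $a_i'=\lambda_i'+1$. Computing the other constants in the same way, we obtain
\begin{align*}
\mathcal L_\Delta(\lambda+\lambda')={}&\mathcal L_\Delta(\lambda)+\mathcal L_\Delta(\lambda')+a_1a_1'+2a_1a_2'+2a_2a_1'+a_2a_2'\\
&-3(a_1+a_2+a_1'+a_2')+5 .
\end{align*}
The coefficients in the first line are cohomological structure constants. Those in the second line come from constants $\bn_{I,J}^\Delta$ of positive dimension, which vanish in cohomology. For $\lambda=\omega_1$ and $\lambda'=\omega_2$, the right side is $3+3+14-18+5=7$, the number of distinct weights of the adjoint representation.
\end{eg}

\end{document}
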